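\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\de}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PB}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\qed}{\qquad$\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness and optimal accuracy\\in hybrid quantum--classical dynamics}
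\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}
\begin{abstract}\footnotesize
This paper asks whether the reversible coupling of classical and quantum systems admits a dynamics beyond the Ehrenfest model that is physically consistent and possesses solutions. The current candidate, the nonlinear Koopman model of Gay-Balmaz and Tronci, is shown to be forward--backward parabolic. In the presence of any coupling, generic data of finite regularity produce no solution on any time interval, even if nearly half of their derivatives may be lost. The same mechanism affects every correction to the Ehrenfest energy that is linear in the gradient of the state. The obstruction is then removed by attaching the backreaction energy to the Lagrangian labels. The resulting model is Hamiltonian, keeps the classical and quantum states positive, is equivariant under canonical and unitary transformations, and is globally well-posed. For couplings of order $\hbar$ and smooth initial densities, it reproduces quantum expectation values with error $O(\hbar^2)$, whereas the Ehrenfest error is of order $\hbar$. No consistent model can reach a higher order. This accuracy requires a backreaction coefficient equal to one half of that in the Koopman model.
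\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

A reversible theory of interacting classical and quantum systems has been sought for half a century, for use in measurement theory, semiclassical gravity and molecular dynamics. Each of the standard constructions gives something up. The quantum--classical Liouville equation \cite{Aleksandrov,Gerasimenko,Kapral} is the natural truncation of quantum dynamics, but it does not preserve positivity. Completely positive hybrid master equations \cite{Diosi,Oppenheim} preserve positivity, but they are irreversible.

Following Sudarshan \cite{Sudarshan}, Bondar, Gay-Balmaz and Tronci \cite{BoGBTr} used Koopman wavefunctions to obtain a linear Hamiltonian wave equation for hybrid systems. Its geometry was developed in \cite{GBTr20}, where the classical and quantum states are the marginals of an equivariant hybrid density operator. The quantum marginal is always positive. Positivity of the classical marginal was obtained only for a special family of Hamiltonians. This led Gay-Balmaz and Tronci to a nonlinear theory \cite{GBTr21,GBTr22}, now called the \emph{Koopman model}, in which both marginals are positive by construction. It underlies recent particle codes \cite{Koopmons,Rashba} and solvation models \cite{Solvation}.

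Two questions appear to be unanswered for this model, and for any other consistent model beyond Ehrenfest dynamics: whether it has solutions, and whether it is provably closer to quantum mechanics. We show that the Koopman model generically has no solutions, and we construct a model for which both answers are affirmative.

\subsection{Consistency criteria and the Koopman model}

The classical phase space is $\RR^{2n}\ni z=(q,p)$ and the quantum Hilbert space is $\mathbb{C}^N$, with $N\geq2$. A hybrid observable is a phase-space function with values in the space $\Her$ of Hermitian matrices. With summation over repeated indices, and keeping the order of the factors, we write
\[
X_A=(\partial_pA,-\partial_qA)\,,\qquad \{A,B\}=\partial_aA\,X_B^a=-X_A^a\,\partial_aB\,.
\]
A Hamiltonian is \emph{uncoupled} if $H=H_C(z)\one+H_Q$ with $H_C$ scalar and $H_Q$ constant, and \emph{coupled} otherwise. The requirements on a hybrid model collected in \cite{Boucher,GBTr21,Koopmons} are as follows.
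\begin{enumerate}\itemsep0pt
\item[C1.] The classical state is a probability measure $D$ at all times.
\item[C2.] The quantum state is a density matrix $\hat\rho\geq0$ at all times.
\item[C3.] The dynamics is equivariant under canonical and unitary transformations.
\item[C4.] For uncoupled $H$, the Liouville and von Neumann equations are recovered.
\item[C5.] For coupled $H$, the purity $\Tr\hat\rho^2$ is not a constant of motion.
\end{enumerate}
We add the structural property on which \cite{GBTr20,GBTr21} are built. It ties the conservation laws to the states in C1 and C2.
\begin{enumerate}
\item[C6.] The dynamics is Hamiltonian, and $(D,\hat\rho)$ is the momentum map of the transformations in C3.
\end{enumerate}

The two models put forward in \cite{Koopmons} as meeting these requirements evolve a matrix-valued density $P=D\rho$, where $\rho(z)$ is a density matrix and $\hat\rho=\int P\,\de z$. Both have the form \cite{GBTr21,TrGB23}
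\beq\label{Peq}
\partial_tP+\dv\!\big(P\Tr(\rho X_{\delta h/\delta P})\big)=\frac1{\ii\hbar}\Big[\frac{\delta h}{\delta P},P\Big],
\eeq
with
\beq\label{hloc}
h=\int D\,\Tr\Big(\rho H+\frac{\kappa\hbar}{2}\,\ii[\rho,\partial_a\rho]\,X_H^a\Big)\de z\,.
\eeq
The value $\kappa=0$ gives the Ehrenfest model and $\kappa=1$ gives the Koopman model. The term containing $\kappa$ is called the \emph{backreaction energy}. In computations, it is mollified with a kernel fixed in phase space \cite{TrGB23,Koopmons}. This produces the finite-dimensional \emph{koopmon} scheme, at the price of equivariance under general canonical transformations.

\subsection{Related work}

The evidence that the Koopman model improves on Ehrenfest dynamics is numerical \cite{Koopmons,Rashba}. Error bounds for Ehrenfest dynamics itself go back to \cite{BoNeSc}. In the regime considered below, Egorov expansions for matrix-valued observables are well known \cite{BoGl}. The closest result on accuracy is due to Gat, Lein and Teufel \cite{GaLeTe}. They approximate the dynamics of a particle with spin by a Hamiltonian flow on $\RR^{2n}\times S^2$, with a second-order error for spin-independent observables. Their Stratonovich--Weyl kernel is indefinite, so C2 is not built in. The same applies to the related spin-mapping methods \cite{RuRi}.

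Our construction borrows the bracket and the form of the backreaction energy from \cite{GBTr21}, and the idea of mollifying inside the Hamiltonian from \cite{FoHoTr,TrGB23}. Derivatives with respect to trajectory labels are used in quantum hydrodynamics in \cite{SchPo}. Our nonexistence theorem is modeled on M\'etivier's results for nonhyperbolic first-order systems \cite{Metivier}, where the same threshold of half the derivatives appears. We prove it by a direct duality argument.

\subsection{Outline and results}

Section \ref{sec:local} treats equation \eqref{Peq} for every energy density that is linear in the gradient of the state. Its principal symbol has a pair of real eigenvalues of opposite signs, so that it contains a backward heat equation. Theorem \ref{thm:ill} deduces that generic data admit no local solution. By Corollary \ref{cor:koopman}, this applies to the Koopman model for every coupled Hamiltonian.

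Section \ref{sec:material} introduces the \emph{material model}, in which the backreaction energy is computed and mollified in the space of Lagrangian labels. Theorem \ref{thm:well} shows that it is globally well-posed and satisfies C1--C6 exactly, for arbitrary coupling strength.

Section \ref{sec:accuracy} compares the material model with the Schr\"odinger equation, for couplings of order $\hbar$. Theorem \ref{thm:acc} gives the error in any expectation value as
\[
(2\kappa-1)\,\hbar\,\mathcal{E}+O(\hbar^2)\,,
\]
with $\mathcal{E}$ explicit and independent of $\kappa$. Thus, the Ehrenfest and Koopman coefficients produce opposite errors of order $\hbar$, while $\kappa=1/2$ is accurate to second order. Proposition \ref{prop:sharp} shows that C4 rules out any higher order. Two technical lemmas are proved in the appendices.

\section{The Cauchy problem for local closures\label{sec:local}}

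\subsection{First-order closures and their principal symbol}

Let $\mathcal{Y}$ be either a unitary orbit of density matrices with more than one point, such as the pure states, or the set of invertible density matrices. Equation \eqref{Peq} preserves the condition $\rho\in\mathcal{Y}$. In local coordinates $y^i$ on $\mathcal{Y}$, we call \emph{first-order closure} a Hamiltonian
\beq\label{closure}
h=\int DG\,\de z\,,\qquad G=G_0(z,y)+b_i^a(z,y)\,\partial_ay^i\,,
\eeq
with smooth coefficients. After an integration by parts, every energy density that is homogeneous of degree one in $D$ and affine in $(\nabla D,\nabla y)$ takes this form. If $b\equiv0$, the dynamics is of Ehrenfest type and is solved by characteristics.

Set $w=\log D$. Then $\delta h/\delta D=G$ and
\beq\label{Yi}
Y_i:=\frac1D\frac{\delta h}{\delta y^i}=-b_i^a\,\partial_aw+\widetilde Y_i(z,y,\nabla y)\,.
\eeq
With $Y=D^{-1}\delta h/\delta\rho$, the chain rule gives $\delta h/\delta P=(G-\Tr\rho Y)\one+Y$. Hence \eqref{Peq} reads
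\beq\label{wy}
\partial_tw+\mathcal{X}\cdot\nabla w+\dv\mathcal{X}=0\,,\qquad
\partial_ty^i+\mathcal{X}\cdot\nabla y^i=\pi^{ij}(y)Y_j\,,
\eeq
where $\mathcal{X}=X_G-Y_iX_{y^i}$ and $\pi$ is the Lie--Poisson tensor of $\mathcal{Y}$, including the factor $1/\hbar$.

\begin{lemma}[Principal symbol]\label{lem:symbol}
For $u=(w,y)$, the system \eqref{wy} has the form $\partial_tu=\mathcal{F}(z,u,\nabla u,\nabla^2u)$ with $\mathcal{F}$ smooth. Given a covector $\xi$, set $\alpha^i=\xi\cdot X_{y^i}$, $\beta_i=\xi_ab_i^a$ and $\lambda=\beta_i\alpha^i$. Then
\[
\sigma:=-\xi_a\xi_c\frac{\partial\mathcal{F}}{\partial(\partial_a\partial_cu)}=
\begin{pmatrix}\lambda&*\\0&-\alpha\otimes\beta\end{pmatrix}.
\]
In particular, if $\lambda\neq0$ then $|\lambda|$ is a simple eigenvalue of $\sigma$.
\end{lemma}
\paragraph{Proof.} Hamiltonian vector fields are divergence free, so $\dv\mathcal{X}=-X_{y^i}\cdot\nabla Y_i$ and no third derivatives occur. Also, $\mathcal{X}$ contains no second derivatives of $w$. By \eqref{Yi}, the only term of $\partial_tw$ containing $\nabla^2w$ is $-X^c_{y^i}b_i^a\,\partial_a\partial_cw$. The only second-order terms of $\partial_ty^i$ come from $-X_G\cdot\nabla y^i=X_{y^i}\cdot\nabla G$, and they equal $X^c_{y^i}b_j^a\,\partial_a\partial_cy^j$. This gives $\sigma$. Its lower block has rank at most one and trace $-\lambda$, so the eigenvalues of $\sigma$ are $\lambda,-\lambda,0,\dots,0$.\qed

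\subsection{Generic nonexistence of solutions}

Let $B$ be a closed ball centered at $z_0$. A datum $u_0\in C^\ell(B,\RR\times\mathcal{Y})$ is called \emph{$C^k$-solvable at $z_0$} if, for some $t_*>0$ and some closed ball $B'\subset B$ centered at $z_0$, the system \eqref{wy} has a solution $u\in C([0,t_*];C^k(B'))$ with $u(0)=u_0$ on $B'$. Neither boundary conditions nor uniqueness are required.

\begin{theorem}[Generic nonexistence]\label{thm:ill}
Let $k\geq4$ be even and let $k\leq\ell\leq2k-3$. For a first-order closure \eqref{closure}, let $\mathscr{O}$ be the open set of data $(w_0,y_0)\in C^\ell(B,\RR\times\mathcal{Y})$ with $b(z_0,y_0(z_0))\neq0$. Then the data in $\mathscr{O}$ that are $C^k$-solvable at $z_0$ form a meagre set.
\end{theorem}
\paragraph{Proof.} For large $M\in\mathbb{N}$, let $\Sigma_M$ be the set of data having a solution for $0\leq t\leq1/M$ and $|z-z_0|\leq1/M$ with $\|u(t)\|_{C^k}+\|\partial_tu(t)\|_{C^0}\leq M$. The norms refer to the ambient space $\RR\times\Her$. Every solvable datum lies in some $\Sigma_M$. We suppose that $\Sigma_M$ is dense in a nonempty open set $\mathscr{U}\subset\mathscr{O}$ and derive a contradiction.

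\emph{Choice of the data.} Take a smooth $u_*=(w_*,y_*)\in\mathscr{U}$ and a covector $\xi$ with $\beta\neq0$ at $z_0$. The vector $\alpha$ is the derivative of $y_*$ in a nonzero direction. After a small change of $\nabla y_*(z_0)$, we may therefore assume $\lambda\neq0$ at $z_0$. We work in a convex chart around $u_*(z_0)$.

The solutions defining $\Sigma_M$ are uniformly Lipschitz. So we can fix $t_*$ and $B'$ such that those with data close to $u_*$ stay in a fixed compact part of the chart on $[0,t_*]\times B'$. Shrinking $B'$, we also arrange that the symbol $\sigma(z)$ of $u_*$ has the simple eigenvalue $\Lambda(z)=|\lambda(z)|\geq2c>0$ on $B'$. Let $\mathsf{l}(z)$ and $\mathsf{r}(z)$ be smooth real left and right eigenvectors with $\mathsf{l}\,\mathsf{r}=1$. Fix a real cutoff $\chi\not\equiv0$ supported inside $B'$.

As $\nu\to\infty$, the function $\nu^{-\ell-1/2}\chi\,\mathsf{r}\cos(\nu\xi\cdot z)$ tends to zero in $C^\ell$. By density, for large $\nu$ there is $u_0^\nu\in\Sigma_M$ with
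\beq\label{data}
\big\|u_0^\nu-u_*-\nu^{-\ell-1/2}\chi\,\mathsf{r}\cos(\nu\xi\cdot z)\big\|_{C^\ell(B')}\leq\nu^{-\ell-1}.
\eeq
Let $u^\nu$ be a corresponding solution. All constants below are independent of $\nu$.

\emph{Comparison with the Taylor polynomial.} Differentiating the equation gives $\partial_t^ju=\mathcal{F}_j[u]$, where $\mathcal{F}_j$ is a smooth nonlinear differential operator of order $2j$. This holds for $u^\nu$ when $2j\leq k$. The smooth function
\[
\tilde u=\sum_{j=0}^k\frac{t^j}{j!}\,\mathcal{F}_j[u_*]
\]
solves the equation up to $O(t^k)$, and it stays in the chart if $t_*$ is small. Put $v=u^\nu-\tilde u$ and $k=2J+2$. Then $\|\partial_t^Jv(t)\|_{C^2}\leq C$, while for $j<J$ the estimate \eqref{data} gives
\[
\|\partial_t^jv(0)\|_{C^2}\leq C\|u_0^\nu-u_*\|_{C^{2j+2}}\leq C\nu^{2j+2-k}.
\]
Taylor's formula in time yields $\|v(t)\|_{C^2}\leq C\nu^{2-k}(1+\nu^2t)^J$. Let $\mathsf{L}$ be the linearization of $\mathcal{F}$ at $\tilde u$. Its coefficients are smooth and independent of $\nu$, and
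\beq\label{veq}
|\partial_tv-\mathsf{L}v|\leq C\big(\|v\|_{C^2}^2+t^k\big)\leq C\nu^{4-2k}(1+\nu^2t)^k.
\eeq

\emph{Duality.} Let $\mathsf{L}^*$ be the formal transpose of $\mathsf{L}$. Appendix \ref{app:adjoint} constructs smooth row vectors $\Phi(t,z)$, supported in $\operatorname{supp}\chi$, such that
\beq\label{Phi}
\begin{gathered}
\Phi(0,z)=e^{-\ii\nu\xi\cdot z}\big(\chi\,\mathsf{l}+O(\nu^{-1})\big)\,,\\
|\Phi|\leq Ce^{-c\nu^2t}\,,\qquad
|\partial_t\Phi+\mathsf{L}^*\Phi|\leq C\nu^{1-2k}e^{-c\nu^2t}.
\end{gathered}
\eeq
We integrate the identity
\[
\frac{\de}{\de t}\int\Phi v\,\de z=\int(\partial_t\Phi+\mathsf{L}^*\Phi)v\,\de z+\int\Phi(\partial_tv-\mathsf{L}v)\,\de z
\]
over $[0,t_*]$. The time integration gains a factor $\nu^{-2}$, so \eqref{veq} and \eqref{Phi} give $|\int\Phi(0)v(0)\,\de z|\leq C\nu^{2-2k}$. On the other hand, \eqref{data} gives
\[
\int\Phi(0)v(0)\,\de z=\nu^{-\ell-1/2}\Big(\frac12\int\chi^2\,\de z+o(1)\Big).
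\]
Since $\ell+1/2<2k-2$, the two statements are incompatible for large $\nu$.\qed

\noindent
Replacing $h$ by $-h$ gives the same conclusion for negative times.

\subsection{Application to the Koopman model}

\begin{corollary}[Ill-posedness for every coupling]\label{cor:koopman}
Consider \eqref{Peq}--\eqref{hloc} with $\kappa\neq0$ and $H$ smooth and coupled. Let $z_0$ be any point at which some $\partial_aH$ is not a multiple of the identity. For $k,\ell$ as in Theorem \ref{thm:ill}, the data that are $C^k$-solvable at $z_0$ are meagre in $C^\ell(B,\RR\times\mathcal{Y})$.

Moreover, let $r\geq0$ and $\ell\geq2r+2n+7$ be integers. Then a dense set of data in the Sobolev space $H^\ell(B)$ admits no solution near $z_0$ that is continuous in time with values in $H^{\ell-r}$.
\end{corollary}
\paragraph{Proof.} On a tangent vector $\delta\rho$, the coefficient $b^a$ takes the value
\[
b^a(\delta\rho)=\tfrac12\kappa\hbar\Tr\big(\delta\rho\;\ii[X_H^a,\rho]\big).
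\]
The matrix $\ii[X_H^a,\rho]$ is itself tangent to $\mathcal{Y}$. So $b(z_0,\rho)=0$ only if $\rho$ commutes with every $\partial_aH(z_0)$. This is a real-analytic condition on the connected manifold $\mathcal{Y}$. It does not hold identically, because $\mathcal{Y}$ and $\one$ span $\Her$. Hence $\mathscr{O}$ is dense and Theorem \ref{thm:ill} gives the first claim.

For the second, let $k$ be the largest even integer below $\ell-r-n$. Then $H^{\ell-r}\subset C^k$ and $4\leq k\leq\ell\leq2k-3$. By Baire's theorem, the nonsolvable data are dense in $C^\ell$, which is dense in $H^\ell$.\qed

The Stern--Gerlach Hamiltonian $H=Fq\sigma_3$, with $\sigma_j$ the Pauli matrices, illustrates this result and anticipates the role of $\kappa$. Describe pure states by $\zeta=\Tr\rho\sigma_3$ and the azimuthal angle $\varphi$, so that
\[
G=Fq\zeta+\tfrac12\kappa\hbar F(1-\zeta^2)\,\partial_p\varphi\,.
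\]
For the uncorrelated datum $\zeta=\varphi=0$, formal expansion of \eqref{wy} gives, up to $O(t^2)$,
\[
\zeta=\kappa Ft\,\partial_pw_0\,,\quad \varphi=\frac{2Fqt}{\hbar}\,,\quad
\lambda=-\kappa F^2\xi_p^2\,t\,,\quad \mathcal{X}=(0,-2\kappa F^2t\,\partial_pw_0)\,.
\]
Thus, uncorrelated data enter the region $\lambda\neq0$ at once. In addition, the momentum variance initially grows by $2\kappa F^2t^2$, whereas its exact quantum growth is $F^2t^2$.

\section{Hybrid dynamics on the space of labels\label{sec:material}}

Mollifying the backreaction energy removes the high frequencies responsible for Theorem \ref{thm:ill}. A kernel on phase space, however, is not preserved by canonical transformations. These transformations do not act on the Lagrangian labels, and so we place the kernel there.

\subsection{The material backreaction energy}

Let $\mu$ be a probability measure on a second copy of $\RR^{2n}$, whose points $s$ are the labels. Let $\mathbb{P}\subset\Her$ be the set of rank-one projections. A state is a pair
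\[
(\eta,\rho)\in\mathscr{M}:=L^2(\mu;\RR^{2n})\times L^2(\mu;\mathbb{P})\,,
\]
which assigns to each label a classical position $\eta(s)$ and a quantum state $\rho(s)$. We write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|_p$ for the norm of $L^p(\mu)$.

If $\eta$ is symplectic, the contraction $\partial_a\rho\,X_H^a$ in \eqref{hloc} may be computed in the label variables, with $H$ replaced by $H\circ\eta$. We adopt this expression for arbitrary $\eta$. To mollify it, let $K$ be the probability density on $\RR^{2n}$ proportional to $\exp(-\sqrt{1+|x|^2})$, and set
\[
K_\hbar(x)=\hbar^{-n}K(x/\sqrt\hbar)\,,\qquad m=K_\hbar*\mu\,,\qquad \bar f=\frac{K_\hbar*(f\mu)}{m}\,.
\]
The kernel has the size of a Planck cell. For $\Her$-valued functions of the labels, define the real trilinear form
\beq\label{T}
\cT(f_1,f_2,f_3)=\frac12\int\Tr\big(\ii[\bar f_1,\partial_a\bar f_2]\,X^a_{\bar f_3}\big)\,m\,\de x\,.
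\eeq
It vanishes when $f_3$ is constant or scalar-valued.

Since $|\nabla K|\leq K$, the formula
\[
\nabla\bar f(x)=\frac1{m(x)}\int\nabla K_\hbar(x-s)\big(f(s)-\bar f(x)\big)\,\de\mu(s)
\]
gives $|\nabla\bar f|\leq2\hbar^{-1/2}\,\overline{|f|}$. Jensen's inequality gives $\|\bar f\|_{L^p(m)}\leq\|f\|_p$. Hence, by H\"older's inequality,
\beq\label{Tbound}
\hbar\,|\cT(f_1,f_2,f_3)|\leq C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}\,,\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1\,,
\eeq
with $C$ independent of $\hbar$ and $\mu$. For bounded arguments we may therefore define $\Her$-valued bilinear maps $\cT_j$ by
\[
\cT=\int\Tr\big(f_1\cT_1(f_2,f_3)\big)\de\mu=\int\Tr\big(f_2\cT_2(f_1,f_3)\big)\de\mu=\int\Tr\big(f_3\cT_3(f_1,f_2)\big)\de\mu\,.
\]
By duality, for $p=2$ and $p=\infty$,
\beq\label{Tj}
\hbar\,\|\cT_j(f,g)\|_p\leq C\min\big(\|f\|_p\|g\|_\infty,\ \|f\|_\infty\|g\|_p\big).
\eeq

The expectation value of a hybrid observable $A$ is defined as
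\beq\label{hA}
h_A=E_A+\kappa\hbar B_A\,,\qquad E_A=\int\Tr\big(\rho\,(A\circ\eta)\big)\de\mu\,,\qquad B_A=\cT(\rho,\rho,A\circ\eta)\,.
\eeq
Equivalently, $h_A=\Tr\int A\,\de\hD$, where the hybrid density operator is
\[
\hD=\eta_*(\mathcal{R}\mu)\,,\qquad \mathcal{R}=\rho+\kappa\hbar\,\cT_3(\rho,\rho)\,.
\]
As in \cite{GBTr20,GBTr21}, $\hD$ need not be positive. The states of the two subsystems are its marginals $D=\Tr\hD$ and $\hat\rho=\int\de\hD$.

\subsection{Hamiltonian structure and global solutions}

The space $\mathscr{M}$ carries the $\mu$-average of the product symplectic form of $\RR^{2n}\times\mathbb{P}$. Its Poisson bracket is $\PB{f}{g}=\{f,g\}_c+\hbar^{-1}\{f,g\}_q$, where
\[
\{f,g\}_c=\int\frac{\delta f}{\delta\eta}\cdot\mathbb{J}\frac{\delta g}{\delta\eta}\,\de\mu\,,\qquad
\{f,g\}_q=-\ii\int\Tr\Big(\rho\Big[\frac{\delta f}{\delta\rho},\frac{\delta g}{\delta\rho}\Big]\Big)\de\mu\,.
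\]
Here $X_A=\mathbb{J}\nabla A$, and functional derivatives are taken with respect to $\mu$. The \emph{material model} is the Hamiltonian system generated by $h_H$. For $H=H_C\one+V$ with $H_C$ scalar, it reads
\beq\label{model}
\dot\eta=X_{H_C}\circ\eta+\Tr\big(\mathcal{R}\,(X_V\circ\eta)\big)\,,\qquad \ii\hbar\dot\rho=[\mathcal{V},\rho]\,,
\eeq
where $\mathcal{V}=V\circ\eta+\kappa\hbar\,(\cT_1+\cT_2)(\rho,V\circ\eta)$. For $\kappa=0$ this is multi-trajectory Ehrenfest dynamics.

\begin{theorem}[Global well-posedness and consistency]\label{thm:well}
Let $H_C\in C^2$ have a bounded Hessian, and let $V\in C^2$ be bounded together with its first two derivatives. For all $\hbar>0$ and $\kappa\in\RR$, the statements below hold.
\begin{enumerate}
\item For every $\mu$, each datum in $\mathscr{M}$ generates a unique solution of \eqref{model} for all $t\in\RR$. It depends Lipschitz continuously on the datum in $L^2(\mu)$, and $h_H$ is conserved.
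\item {\rm(C1, C2)} The marginals are $D=\eta_*\mu$ and $\hat\rho=\int\rho\,\de\mu$.
\item {\rm(C3)} For $\phi$ symplectic and $U$ unitary, the map $(\eta,\rho)\mapsto(\phi\circ\eta,U\rho U^\dagger)$ takes solutions for $H$ to solutions for $U(H\circ\phi^{-1})U^\dagger$. It takes $\hD$ to $U(\phi_*\hD)U^\dagger$.
\item {\rm(C4, C6)} If $G=G_C\one+G_Q$ is uncoupled, then $h_G=\int G_C\,\de D+\Tr(G_Q\hat\rho)$ generates the flow $\dot\eta=X_{G_C}\circ\eta$, $\ii\hbar\dot\rho=[G_Q,\rho]$. For every $A$,
\beq\label{exact}
\PB{h_A}{h_G}=h_{\{A,G_C\}+\ii\hbar^{-1}[G_Q,A]}\,.
\eeq
\item {\rm(C5)} If $H$ is coupled, there are initial states along whose evolution $\Tr\hat\rho^2$ is not constant.
\end{enumerate}
\end{theorem}
\paragraph{Proof.} 1. On the set $|\rho|\leq1$, the estimate \eqref{Tj} shows that $\mathcal{R}$ and $\mathcal{V}$ are uniformly bounded, and that they are Lipschitz functions of $(\eta,\rho)$ in $L^2(\mu)$. Replace $\rho$ by $\rho/\max(1,|\rho|)$ on the right-hand sides of \eqref{model}. We obtain a globally Lipschitz vector field on the Hilbert space $L^2(\mu;\RR^{2n}\times\Her)$, which has a unique global Lipschitz flow. For almost every $s$, the derivative $\dot\rho$ is the commutator of $\rho$ with a skew-Hermitian matrix. So $\rho$ stays in $\mathbb{P}$ and the truncation is never active. The chain rule gives $\de h_A/\de t=\PB{h_A}{h_H}$, and in particular $h_H$ is conserved.

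2. Since $\cT$ vanishes for scalar-valued or constant $f_3$, we have $\Tr\cT_3=0$ and $\int\cT_3\,\de\mu=0$.

3. The form $\cT$ is invariant under simultaneous conjugation of its arguments. Under the stated map, the functions $\rho$, $H\circ\eta$, $\mathcal{R}$ and $\mathcal{V}$ are thus conjugated by $U$. Moreover, $X_{H\circ\phi^{-1}}\circ\phi=T\phi\cdot X_H$. The claims follow.

4. We have $B_G=0$, which gives $h_G$ and its flow. Differentiating the identity $h_A(\phi\circ\eta,U\rho U^\dagger)=h_{U^\dagger(A\circ\phi)U}(\eta,\rho)$ along this flow gives \eqref{exact}.

5. Let $\mu$ have two atoms. Then every $\bar f$ is an affine function of one scalar function $\theta$, and $\{\theta,\theta\}=0$ gives $\cT=0$. As $H$ is coupled, there are $z_1,z_2$ and $\rho_*\in\mathbb{P}$ with $[H(z_1)-H(z_2),\rho_*]\neq0$. Start the two labels at $(z_1,\rho_*)$ and $(z_2,\rho_*)$. Their quantum states differ for small $t>0$, so the initially pure $\hat\rho$ becomes mixed.\qed

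By antisymmetry, \eqref{exact} also gives the weak form of
\[
\partial_tD=\Tr\{H,\hD\}\,,\qquad \ii\hbar\,\partial_t\hat\rho=\int[H,\de\hD]\,.
\]
These are the marginal equations of the wave theory in \cite{BoGBTr,GBTr20}, now with both marginals positive. Every uncoupled observable generating a symmetry of $H$ is exactly conserved.

If $\mu=\sum_a\mu_a\delta_{s_a}$ is a finite sum, the model is a finite-dimensional Hamiltonian system with
\[
h_H=\sum_a\mu_a\Tr\big(\rho_aH(\eta_a)\big)+\kappa\hbar\sum_{a,b,c}C_{abc}\Tr\big(\ii[\rho_a,\rho_b]H(\eta_c)\big).
\]
Here $C_{abc}=\frac12\int\theta_a\{\theta_b,\theta_c\}\,m\,\de x$ and $\theta_a=\mu_aK_\hbar(\cdot-s_a)/m$. Unlike the koopmon integrals, these coefficients do not change in time.

The price of the construction is that the labeling is part of the state, and $\eta_*(\rho\mu)$ does not obey a closed equation. In Eulerian terms, the kernel is an additional advected quantity.

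\section{Comparison with fully quantum dynamics\label{sec:accuracy}}

\subsection{The second-order error estimate}

Let $0<\hbar\leq1$, and let $C_b^\infty$ denote the smooth functions that are bounded with all their derivatives. We consider
\beq\label{Hweak}
H=H_C\one+H_Q+\hbar W\,.
\eeq
Here $H_C$ is smooth with bounded derivatives of order two and higher, $W\in C_b^\infty$ is $\Her$-valued, and $H_Q$ is a constant Hermitian matrix of arbitrary size. In this scaling, the coupling changes the quantum state by an amount of order one on the classical time scale.

The data for \eqref{model} are $\mu=D_0\,\de s$, $\eta_0={\rm id}$ and a $\mathbb{P}$-valued $\rho_0\in C_b^\infty$. We assume that $D_0>0$, that $\sqrt{D_0}$ is a Schwartz function, and that $\gamma=\nabla\log D_0$ and its derivatives grow at most polynomially. Gaussian densities are included. The functions $H_C,W,D_0,\rho_0$ do not depend on $\hbar$.

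Let $\Op$ denote semiclassical Weyl quantization on $L^2(\RR^n;\mathbb{C}^N)$. The fully quantum state corresponding to these data is
\[
\widehat R_0=(2\pi\hbar)^n\Op(\Theta)^2\,,\qquad \Theta=\sqrt{D_0}\,\rho_0\,.
\]
It is positive, with trace $\int\Tr\Theta^2\,\de z=1$. We set $\widehat R_t=e^{-\ii t\Op(H)/\hbar}\widehat R_0\,e^{\ii t\Op(H)/\hbar}$. Square roots of density operators as phase-space variables are discussed in \cite{McZhBo}.

Let $\phi_t$ be the flow of $X_{H_C}$. Define $U_t(s)$ by $\ii\dot U_t=(\hbar^{-1}H_Q+W\circ\phi_t)U_t$ and $U_0=\one$. We put
\[
\rho^0_t=U_t\rho_0U_t^\dagger\,,\qquad A_t^0=U_t^\dagger(A\circ\phi_t)U_t=e^{t\cL_0}A\,,
\]
and
\[
\cL_0A=\{A,H_C\}+\ii[\hbar^{-1}H_Q+W,A]\,,\qquad \cL_1A=\tfrac12\big(\{A,W\}-\{W,A\}\big).
\]
On bounded time intervals, $\nabla\phi_t$ and $U_t$ are bounded in $C_b^\infty$. The bounds are uniform in $\hbar$ and $H_Q$, as one sees by factoring $e^{-\ii tH_Q/\hbar}$ out of $U_t$. Finally, let $\cT^0$ be the form \eqref{T} with the bars removed and $m$ replaced by $D_0$, and set
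\begin{align*}
\cov_\rho(f,g)&=\tfrac12\Tr\big(\rho(fg+gf)\big)-\Tr(\rho f)\Tr(\rho g)\,,\\
\mathcal{C}_A(t)&=\int\cov_{\rho_t^0}\big(\partial_aA\circ\phi_t,\,X_W^a\circ\phi_t\big)\,\de\mu\,.
\end{align*}

\begin{theorem}[Second-order accuracy]\label{thm:acc}
Fix $t_*>0$, $\kappa\in\RR$ and a hybrid observable $A\in C_b^\infty$. Uniformly in $0\leq t\leq t_*$ and in $H_Q$, the solution of \eqref{model} satisfies
\beq\label{error}
h_A(\eta_t,\rho_t)-\Tr\big(\widehat R_t\Op(A)\big)=(2\kappa-1)\,\hbar\,\mathcal{E}_A(t)+O(\hbar^2)\,,
\eeq
where
\[
\mathcal{E}_A(t)=\frac12\,\cT^0(\rho_0,\rho_0,A^0_t)+\int_0^t\mathcal{C}_{A^0_{t-\tau}}(\tau)\,\de\tau\,.
\]
In particular, for $\kappa=1/2$ all these expectation values are correct up to $O(\hbar^2)$, and so are the quantum density matrix and its purity.
\end{theorem}

\noindent
Convex combinations of such initial states are handled by running one copy of the model for each term. The proof occupies the next two subsections.

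\subsection{The Poisson bracket of two expectation values}

The first lemma is proved in Appendix \ref{app:average}.

\begin{lemma}[Removal of the mollifier]\label{lem:avg}
Let $f_1,f_2,f_3$ be uniformly bounded, and suppose that $\|f_j-f_j^0\|_2=O(\hbar)$ with $f_j^0$ bounded in $C_b^\infty$. Then
\[
\cT(f_1,f_2,f_3)=\cT^0(f_1^0,f_2^0,f_3^0)+O(\hbar)\,,
\]
and each $\cT_j$, evaluated on any two of these functions, is $O(1)$ in $L^2(\mu)$.
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
On $[0,t_*]$ we have $\|\eta_t-\phi_t\|_2+\|\rho_t-\rho_t^0\|_2=O(\hbar)$.
\end{lemma}
\paragraph{Proof.} Constants drop out of the third argument of $\cT$. So, for \eqref{Hweak}, the equations \eqref{model} become
\begin{align*}
\dot\eta&=X_{H_C}\circ\eta+\hbar\Tr\big(\mathcal{R}\,(X_W\circ\eta)\big)\,,\\
\ii\dot\rho&=\big[\hbar^{-1}H_Q+W\circ\eta+\kappa\hbar\,(\cT_1+\cT_2)(\rho,W\circ\eta),\,\rho\big].
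\end{align*}
The term containing $H_Q$ is linear and skew-symmetric in $L^2(\mu)$. By \eqref{Tj}, the other terms are Lipschitz on $\mathscr{M}$ uniformly in $\hbar$. By Lemma \ref{lem:avg}, the pair $(\phi_t,\rho_t^0)$ solves these equations up to $O(\hbar)$ in $L^2(\mu)$. Gronwall's inequality concludes the proof.\qed

The next identity shows that, for $\kappa=1/2$, the bracket of expectation values reproduces the quantum--classical Liouville generator $\cL_0+\hbar\cL_1$.

\begin{lemma}[Bracket identity]\label{lem:bracket}
Along the solution, and uniformly for $A$ in bounded subsets of $C_b^\infty$,
\[
\PB{h_A}{h_H}=h_{(\cL_0+\hbar\cL_1)A}+(2\kappa-1)\,\hbar\,\mathcal{C}_A(t)+O(\hbar^2)\,.
\]
\end{lemma}
\paragraph{Proof.} The uncoupled part of $H$ is treated exactly by \eqref{exact}. It remains to compute $\PB{h_A}{\hbar h_W}$. The functional derivatives
\[
\frac{\delta B_A}{\delta\eta}=\Tr\big(\cT_3(\rho,\rho)\,(\nabla A\circ\eta)\big)\,,\qquad
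\frac{\delta B_A}{\delta\rho}=(\cT_1+\cT_2)(\rho,A\circ\eta)
\]
are $O(1)$ in $L^2(\mu)$ by Lemmas \ref{lem:avg} and \ref{lem:stab}. The same holds for $B_W$. Since $\{E_A,E_W\}_q=E_{\ii[W,A]}$, the Cauchy--Schwarz inequality gives
\beq\label{expand}
\PB{h_A}{\hbar h_W}=E_{\ii[W,A]}+\hbar\{E_A,E_W\}_c+\kappa\hbar\big(\{B_A,E_W\}_q-\{B_W,E_A\}_q\big)+O(\hbar^2)\,.
\eeq
From $\cL_1A=\frac12(\partial_aA\,X_W^a+X_W^a\,\partial_aA)$ and Lemma \ref{lem:stab},
\beq\label{classical}
\{E_A,E_W\}_c=E_{\cL_1A}-\mathcal{C}_A+O(\hbar)\,.
\eeq

The bracket $\{B_A,E_W\}_q$ is the derivative of $B_A$ in the direction $\rho'=-\ii[W\circ\eta,\rho]$. It equals $\cT(\rho',\rho,A\circ\eta)+\cT(\rho,\rho',A\circ\eta)$. By the two lemmas, we may replace $\cT$ by $\cT^0$ and $(\eta,\rho)$ by $(\phi_t,\rho_t^0)$ at the cost of $O(\hbar)$. After this replacement, write $f=A\circ\phi_t$, $g=W\circ\phi_t$, $\varrho=\rho_t^0$ and $\mathcal{J}_a=\ii[\varrho,\partial_a\varrho]$. The derivative of $\mathcal{J}_a$ in the direction $-\ii[g,\varrho]$ is
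\[
\mathcal{J}_a'=-\ii[g,\mathcal{J}_a]-[\varrho,[\varrho,\partial_ag]]\,.
\]
As $\varrho$ has rank one, $\Tr([\varrho,[\varrho,Q]]\,Q')=2\cov_\varrho(Q,Q')$ for all Hermitian $Q,Q'$. As $\phi_t$ is symplectic,
\[
-\int\cov_\varrho(\partial_ag,X_f^a)\,\de\mu=\int\cov_\varrho(\partial_af,X_g^a)\,\de\mu=\mathcal{C}_A\,.
\]
Therefore, exchanging the roles of $A$ and $W$ in the second line,
\begin{align*}
\{B_A,E_W\}_q&=\frac12\int\Tr\big(\mathcal{J}_a\,\ii[g,X_f^a]\big)\de\mu+\mathcal{C}_A+O(\hbar)\,,\\
\{B_W,E_A\}_q&=\frac12\int\Tr\big(\mathcal{J}_a\,\ii[f,X_g^a]\big)\de\mu-\mathcal{C}_A+O(\hbar)\,.
\end{align*}
Since $[g,X_f]-[f,X_g]=X_{[g,f]}$, their difference is $B_{\ii[W,A]}+2\mathcal{C}_A+O(\hbar)$. Inserting this and \eqref{classical} in \eqref{expand}, and using $B_{\cL_1A}=O(1)$, gives the claim.\qed

\subsection{Proof of the error estimate}

We use the following standard facts from Weyl calculus \cite{Zworski,BoRo}.
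\begin{itemize}\itemsep0pt
\item The norm of $\Op(A)$ is bounded by a $C_b^\infty$ seminorm of $A$, uniformly in $\hbar$.
\item The symbol of a product is $A\#B=AB+\frac{\ii\hbar}2\{A,B\}+\dots$. The remainder of order $\hbar^j$ is controlled by the derivatives of order at least $j$ of the factors, in $C_b^\infty$ or in the Schwartz class. If one factor is scalar, the even orders cancel in the commutator.
\item If $A$ is a Schwartz function, $\Tr(\Op(A)\Op(B))=(2\pi\hbar)^{-n}\int\Tr(AB)\,\de z$.
\item The operator $\Op(H)$ is essentially self-adjoint on the Schwartz space, which its propagator preserves.
\end{itemize}

\paragraph{Proof of Theorem \ref{thm:acc}.} Set $A_t=A_t^0+\hbar A_t^1$, with $A_t^1=\int_0^te^{(t-\tau)\cL_0}\cL_1A_\tau^0\,\de\tau$. Both coefficients are bounded in $C_b^\infty$, and
\beq\label{At}
\partial_tA_t=(\cL_0+\hbar\cL_1)A_t-\hbar^2\cL_1A_t^1\,.
\eeq
The product expansion gives
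\[
\frac{\ii}{\hbar}[\Op(H),\Op(A_t)]=\Op\big((\cL_0+\hbar\cL_1)A_t\big)+O(\hbar^2)
\]
in operator norm. The matrix $H_Q$ does not contribute to the remainder. Duhamel's formula then yields the Egorov expansion \cite{BoGl}
\beq\label{egorov}
\Tr\big(\widehat R_t\Op(A)\big)=\Tr\big(\widehat R_0\Op(A_t)\big)+O(\hbar^2)\,.
\eeq

On the hybrid side, we differentiate $h_{A_{t-\tau}}(\eta_\tau,\rho_\tau)$ with respect to $\tau$. The terms $\{A_t,H_C\}$ have linear growth, which is harmless because $\mathcal{R}$ is bounded and $\eta\in L^2(\mu)$. By \eqref{At} and Lemma \ref{lem:bracket},
\beq\label{hybridside}
h_A(\eta_t,\rho_t)=h_{A_t}(\eta_0,\rho_0)+(2\kappa-1)\,\hbar\int_0^t\mathcal{C}_{A^0_{t-\tau}}(\tau)\,\de\tau+O(\hbar^2)\,.
\eeq

It remains to compare the two initial values. Lemma \ref{lem:avg} gives
\[
h_{A_t}(\eta_0,\rho_0)=\int\Tr(\rho_0A_t)\,\de\mu+\kappa\hbar\,\cT^0(\rho_0,\rho_0,A_t^0)+O(\hbar^2)\,.
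\]
The Wigner function of $\widehat R_0$ is $\Theta\#\Theta=D_0\rho_0+\frac{\ii\hbar}2\{\Theta,\Theta\}+O(\hbar^2)$. We integrate by parts on each factor of $\{\Theta,\Theta\}$ and average the two results. Using $[\Theta,\partial_a\Theta]=D_0[\rho_0,\partial_a\rho_0]$, we get
\[
\ii\int\Tr\big(A_t\{\Theta,\Theta\}\big)\de z=\frac12\int\Tr\big(\ii[\Theta,\partial_a\Theta]X^a_{A_t}\big)\de z=\cT^0(\rho_0,\rho_0,A_t)\,.
\]
Hence
\[
h_{A_t}(\eta_0,\rho_0)-\Tr\big(\widehat R_0\Op(A_t)\big)=\big(\kappa-\tfrac12\big)\hbar\,\cT^0(\rho_0,\rho_0,A_t^0)+O(\hbar^2)\,.
\]
Together with \eqref{egorov} and \eqref{hybridside}, this is \eqref{error}.\qed

The last computation identifies the origin of the coefficient. For pure local states, the energy \eqref{hloc} is the pairing of $H$ with $P+\ii\kappa\hbar\{\sqrt P,\sqrt P\}$. When $\kappa=1/2$, this is the expansion of $\sqrt P\#\sqrt P$ to first order in $\hbar$.

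\subsection{Optimality}

\begin{proposition}[Sharpness]\label{prop:sharp}
In the setting of Theorem \ref{thm:acc}, the statements below hold.
\begin{enumerate}
\item If $\kappa\neq1/2$, there are Hamiltonians and uncorrelated data for which the error in the quantum density matrix is exactly of order $\hbar$.
\item No hybrid model satisfying {\rm C4} reproduces all the quantum expectation values with error $o(\hbar^2)$ for all Hamiltonians \eqref{Hweak}, however it is initialized.
\end{enumerate}
\end{proposition}
\paragraph{Proof.} 1. Take $n=1$, $N=2$, $H_Q=0$ and $W=f(q)\sigma_1+g(p)\sigma_2$. Let $\rho_0=(\one+\sigma_3)/2$ and $A=\sigma_3$. Then $\mathcal{E}_A$ is independent of $\hbar$, and its first term vanishes. To first order in $\tau$, we have $A_\tau^0=\sigma_3+2\tau(f\sigma_2-g\sigma_1)$, while $X_W=(g'\sigma_2,-f'\sigma_1)$. Hence
\[
\mathcal{E}_A(t)=2t^2\int f'g'\,\de\mu+O(t^3)\,,
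\]
which is nonzero for small $t>0$ and suitable $f,g$.

2. Take $n=1$, $W=H_Q=0$ and $H_C=p^2/2+V_C(q)$, where $V_C\in C_b^\infty$ is not constant. By C4, the model assigns the same value to a scalar $a\in C_b^\infty$ at time $t$ and to $a\circ\phi_t$ at time zero. An error $o(\hbar^2)$ at both times would force
\[
\Delta(t):=\Tr\big(\widehat R_t\Op(a)\big)-\Tr\big(\widehat R_0\Op(a\circ\phi_t)\big)=o(\hbar^2)\,.
\]
The next term in the commutator expansion is $\hbar^2V_C'''\,\partial_p^3/24$, so Duhamel's formula gives
\[
\Delta(t)=\frac{\hbar^2}{24}\int_0^t\!\!\int\big(V_C'''\,\partial_p^3(a\circ\phi_{t-\tau})\big)\circ\phi_\tau\,\de\mu\,\de\tau+O(\hbar^3)\,.
\]
Since $V_C'''\,\partial_p^3D_0\not\equiv0$, we can choose $a$ with $\int V_C'''\,\partial_p^3a\,\de\mu\neq0$. The coefficient of $\hbar^2$ is then nonzero for small $t>0$.\qed

\section{Conclusions}

A reversible hybrid dynamics can satisfy all of C1--C6, possess global solutions, and agree with quantum mechanics to the highest order these criteria allow. The material model with $\kappa=1/2$ has all these properties. No first-order closure for the density $P$ can play this role, since each one is either of Ehrenfest type or ill-posed. The nonexistence theorem does not affect the koopmon scheme at fixed kernel width, but it does apply to the continuum equation that the scheme is designed to approximate.

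The results have definite limits. Theorem \ref{thm:ill} concerns generic data of finite, arbitrarily high regularity, and makes no assertion about generic $C^\infty$ data. Theorem \ref{thm:well} holds for any coupling strength. Theorem \ref{thm:acc}, however, concerns couplings of order $\hbar$, bounded times, and densities that are broad on the scale of a Planck cell. It does not cover strong nonadiabatic transitions or the minimum-uncertainty wavepackets simulated in \cite{Koopmons,Rashba}. Finally, the material kernel breaks the relabeling symmetry behind the Poincar\'e invariant of \cite{GBTr22}. Whether a well-posed model with the same properties can be closed on $P$ alone, outside the class \eqref{closure}, remains open.

\appendix

\section{Approximate solutions of the adjoint equation\label{app:adjoint}}

Here we construct the functions in \eqref{Phi}. Put $\tau=\nu^2t$ and look for
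\[
\Phi=e^{-\ii\nu\xi\cdot z-\Lambda(z)\tau}\,a\,,\qquad a=\sum_{j=0}^{2k}\nu^{-j}a_j(z,\tau)\,.
\]
The $a_j$ are row vectors, polynomial in $\tau$, with smooth coefficients supported in $\operatorname{supp}\chi$. We expand the coefficients of $\mathsf{L}^*$ in powers of $t=\nu^{-2}\tau$ and obtain
\[
\nu^{-2}e^{\ii\nu\xi\cdot z+\Lambda\tau}(\partial_t+\mathsf{L}^*)\Phi=\mathsf{K}_0a+\sum_{j=1}^{2k}\nu^{-j}\mathsf{K}_ja+O\big(\nu^{-2k-1}(1+\tau)^d\big)
\]
for some $d$. Here $\mathsf{K}_0a=\partial_\tau a+a(\sigma-\Lambda)$. For $j\geq1$, $\mathsf{K}_j$ is a differential operator in $z$ whose coefficients are smooth in $z$ and polynomial in $\tau$.

The operator $\mathsf{K}_0$ has a right inverse on polynomials in $\tau$. To see this, split the row vectors by the spectral projection of the simple eigenvalue $\Lambda(z)$. On the eigenline, $\mathsf{K}_0=\partial_\tau$, which is inverted by integration. On the complement, $\sigma-\Lambda$ is invertible and $\partial_\tau$ is nilpotent on polynomials of bounded degree, so a finite Neumann series inverts $\mathsf{K}_0$. This right inverse is smooth in $z$ and preserves supports.

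We take $a_0=\chi\,\mathsf{l}$, so that $\mathsf{K}_0a_0=0$, and solve $\mathsf{K}_0a_j=-\sum_{i=1}^j\mathsf{K}_ia_{j-i}$ for $1\leq j\leq2k$. The residual $(\partial_t+\mathsf{L}^*)\Phi$ is then bounded by $\nu^{1-2k}e^{-\Lambda\tau}$ times a polynomial in $\tau$. Since $\Lambda\geq2c$, the estimates \eqref{Phi} follow.\qed

\section{Proof of Lemma \ref{lem:avg}\label{app:average}}

\emph{Approximation of smooth functions.} Let $f$ be smooth, with $f$ and its derivatives of polynomial growth. We claim that
\beq\label{fbar}
\|\bar f-f\|_{L^p(m)}=O(\hbar)\qquad\text{for every }p<\infty\,.
\eeq
Let $S$ and $\Xi$ be independent random variables with densities $D_0$ and $K$. Then $Z=S+\sqrt\hbar\,\Xi$ has density $m$, and $\bar f(Z)=\mathbb{E}[f(S)\,|\,Z]$. All moments of $S$ and $\Xi$ are finite. Taylor's formula at $Z$ and Jensen's inequality give
\[
\bar f(Z)=f(Z)-\sqrt\hbar\;\mathbb{E}[\Xi\,|\,Z]\cdot\nabla f(Z)+O(\hbar)
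\]
in every $L^p$. With $\psi(x)=1+\sqrt{1+|x|^2}$, we have $xK=-\nabla(\psi K)$. Integrating by parts,
\[
\mathbb{E}[\Xi\,|\,Z]=\frac1{m(Z)}\int xK(x)D_0(Z-\sqrt\hbar\,x)\,\de x=-\sqrt\hbar\;\mathbb{E}[\psi(\Xi)\gamma(S)\,|\,Z]\,.
\]
This is $O(\sqrt\hbar)$ in every $L^p$, which proves \eqref{fbar}. Moreover,
\[
\nabla m=m\bar\gamma\,,\qquad \nabla\bar f=\overline{\nabla f}+\overline{f\gamma}-\bar f\,\bar\gamma\,.
\]
Applying \eqref{fbar} to each term gives $\nabla\bar f=\nabla f+O(\hbar)$ and $\bar\gamma=O(1)$ in every $L^p(m)$ with $p<\infty$.

\emph{The case $f_j=f_j^0$.} By H\"older's inequality, removing the bars in \eqref{T} costs $O(\hbar)$. The integrand is then bounded in $C_b^\infty$ and $K$ is even, so replacing $m$ by $D_0$ also costs $O(\hbar)$. This gives $\cT=\cT^0+O(\hbar)$.

To bound $\cT_j$, let the $j$th argument be an arbitrary bounded function $f$ and let the other two be smooth. For $j=2$ or $j=3$, integrate by parts in \eqref{T} to remove the derivative from $\bar f$. The second derivatives cancel, because Hamiltonian vector fields are divergence free. There are no boundary terms, because $m\in W^{1,1}$ and the mollified functions have bounded derivatives. In all three cases, $\cT$ is now the integral against $m$ of $\bar f$ times a sum of products of $\bar\gamma$, the other two mollified functions, and their first derivatives. These products are $O(1)$ in $L^2(m)$. Hence $|\cT|\leq C\|f\|_2$, that is, $\|\cT_j\|_2=O(1)$.

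\emph{The general case.} If $f,g$ are two of the given functions, then \eqref{Tj} shows that
\[
\cT_j(f,g)-\cT_j(f^0,g^0)=\cT_j(f-f^0,g)+\cT_j(f^0,g-g^0)
\]
is $O(1)$ in $L^2(\mu)$. The same bound holds when only one argument is replaced. Finally, $\cT(f_1,f_2,f_3)-\cT(f_1^0,f_2^0,f_3^0)$ is a telescoping sum of three terms. Each pairs a difference $f_j-f_j^0=O(\hbar)$ with a function $\cT_j=O(1)$ in $L^2(\mu)$, so the sum is $O(\hbar)$.\qed

\end{document}
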